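\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Uniform Mode Instability at All Amplitudes and Existence of
Intrinsic Localized Spin Wave Modes in a Biaxial Antiferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The lowest resonance of a classical biaxial antiferromagnet in zero
field is proved to be modulationally unstable at every amplitude, with
an unstable band and a minimum gain given in closed form. Exactly
periodic, exponentially localized modes are shown to exist in the spin
wave gap without a weak coupling assumption. For the measured
constants of CrSBr they occur at almost every frequency in the upper
third of the gap. For the chain model of $\rm (C_2H_5NH_3)_2CuCl_4$
they occur at all frequencies sufficiently close to the resonance once
a small easy axis field is applied.
\end{abstract}

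\maketitle

While intrinsic localized modes are now familiar in many nonlinear
lattices \cite{ST88,FG08}, their production in a magnetic crystal is
still understood mainly through simulations. Following a proposal of
Lai and Sievers \cite{LS98,LS98a}, Schwarz, English and Sievers
\cite{SES99} drove the lowest antiferromagnetic resonance (AFMR) of
$\rm (C_2H_5NH_3)_2CuCl_4$ to large amplitude and attributed the
resulting absorption band to intrinsic localized spin wave modes
(ILSMs). They supported this assignment with molecular dynamics runs
at selected amplitudes, and they also observed that a sharp resonance
returns at the highest powers. Later work examined the role of sample
shape \cite{ESS03} and counted and switched individual driven modes
\cite{SS04,SS05,WSS05}. Large amplitude stability analyses exist for
uniaxial antiferromagnets \cite{LS98,ESS03} and for ferromagnets
\cite{BMS01,Kas06}, while existence proofs for localized modes of spin
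lattices treat weak coupling \cite{MA94,ZFF01,SS01} or small
amplitudes in ferromagnets \cite{Nob04}. To our knowledge two basic
facts have not been established for the strongly coupled biaxial
antiferromagnet: that its AFMR is unstable over the whole amplitude
range, and that its gap contains exact localized solutions. In this
letter we prove the first and give explicit conditions for the second.

The model is the layer chain of Refs.~\cite{LS98a,SES99}, in which
each ferromagnetic layer is one classical unit spin. Let $z$ be the
easy axis and $y$ the hard axis. After every second spin is rotated by
$\pi$ about $y$, the N\'eel state is $Z_n=1$ and the energy is
$H=\sum_n e_n$, with
\begin{align}
e_n={}&\tfrac E2\,(1-X_nX_{n+1}+Y_nY_{n+1}-Z_nZ_{n+1})\nonumber\\
&+\tfrac A2X_n^2+\tfrac B2Y_n^2+(-1)^nh\,(1-Z_n). \label{H}
\end{align}
Here $E>0$ is the interlayer exchange field, $0<A<B$ are the
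anisotropy fields and $h\ge0$ is a static field along the easy axis.
Frequencies are measured in field units, so that
$\dot{\bf S}_n=(\partial H/\partial{\bf S}_n)\times{\bf S}_n$, and we
write $K=B+2E$. For $\rm (C_2H_5NH_3)_2CuCl_4$, abbreviated
$\rm C(2)CuCl_4$, we take $E=829$~Oe \cite{SS05} and the
representative platelet values $A=76$~Oe and $B=1504$~Oe \cite{JAM72},
which place the AFMR near 1.4~GHz. For CrSBr, which is described by
the same Hamiltonian, $E=0.395$~T, $A=0.383$~T and $B=1.30$~T
\cite{Cha22}. All results are stated for general constants, and every
number below is an evaluation of a displayed formula.

The substitution $X=r\sin\phi$, $Z=r\cos\phi$, $r=\sqrt{1-Y^2}$ gives
the canonical equations $\dot\phi_n=\partial H/\partial Y_n$ and
$\dot Y_n=-\partial H/\partial\phi_n$. With $d_n=\phi_{n+1}-\phi_n$
the exchange part of $e_n$ becomes
\begin{align}
\tfrac E4\big[&(Y_n+Y_{n+1})^2+(r_n-r_{n+1})^2\nonumber\\
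&+2r_nr_{n+1}(1-\cos d_n)\big]. \label{bond}
\end{align}
The harmonic part of $H$ is
$\frac12(\phi\cdot\hat A\phi+Y\cdot\hat BY)$. On two-sublattice waves
with $|k|\le\pi/2$,
\begin{align*}
\hat A&=\begin{pmatrix}A_1+h&-E\cos k\\-E\cos k&A_1-h\end{pmatrix},\\
\hat B&=\begin{pmatrix}B_1+h&E\cos k\\E\cos k&B_1-h\end{pmatrix},
\end{align*}
where $A_1=A+E$ and $B_1=B+E$. With $u=E^2\cos^2k$ the eigenvalues of
$\hat A\hat B$ are
\begin{align}
\omega_\pm^2(k)={}&A_1B_1+h^2-u\nonumber\\
&\pm\sqrt{h^2(A_1+B_1)^2+u[(B-A)^2-4h^2]}. \label{disp}
\end{align}
The lower AFMR is $\omega_0=\omega_-(0)$. At $h=0$ the two branches
unfold into $\omega_k^2=(A+\lambda)(K-\lambda)$, with
$\lambda=E(1-\cos k)$ and $|k|\le\pi$, whose minimum is
$\omega_0^2=AK$.

Three results follow. The first concerns the instability by which
ILSMs are generated. The second gives exact ILSMs with no restriction
on their amplitude when $A$ is comparable to $E$. The third treats the
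weak anisotropy of $\rm C(2)CuCl_4$, where the third harmonic must
first be removed from the spin wave band.

At $h=0$ the uniform mode obeys
\begin{equation}
\dot X=KYZ,\quad \dot Y=-AXZ,\quad \dot Z=(A-K)XY, \label{top}
\end{equation}
and conserves $\Lambda=AX^2+KY^2=KS_y^2$, where $S_y$ is the hard axis
amplitude used in Ref.~\cite{SES99}. The AFMR branch consists of the
orbits with $0<\Lambda<A$, and its frequency vanishes as
$\Lambda\to A$. On each orbit $Z$ is positive and oscillates twice per
period between $Z_-=(1-\Lambda/A)^{1/2}$ and
$Z_+=(1-\Lambda/K)^{1/2}$.

(I) \emph{For $h=0$ and every amplitude $0<\Lambda<A$, each wavevector
with $0<\lambda\le\Lambda$ is unstable. Its Floquet multiplier $\mu$
over one period is real, exceeds one, and satisfies}
\begin{align}
\mu&\ge\left(\frac{1-\Lambda/K}{1-\Lambda/A}\right)^{\nu},\label{gain}\\
\nu&=\frac{2Z_+\sqrt{\lambda(\Lambda-\lambda)(K-\lambda)(K-A-\lambda)}}
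{\Lambda(K-A)}.\nonumber
\end{align}

The proof exhibits an invariant cone, a standard device for bounding
Lyapunov exponents \cite{Woj85}. Adding $E{\bf S}_n$ to
$\partial H/\partial{\bf S}_n$ does not change the motion and makes
this vector equal to $(AX,KY,0)$ on the uniform mode. A perturbation
of wavevector $k$ changes it by
$((A+\alpha)\delta X,K'\delta Y,\alpha\,\delta Z)$, with
$\alpha=\lambda$ and $K'=K-\lambda$. We keep $\alpha$ and $K'$ general
for later use. The linearized equations are
\begin{align*}
\delta\dot X&=K'Z\,\delta Y+(K-\alpha)Y\,\delta Z,\\
\delta\dot Y&=-(A+\alpha)Z\,\delta X-(A-\alpha)X\,\delta Z,
\end{align*}
with $Z\,\delta Z=-X\,\delta X-Y\,\delta Y$. For a constant $\beta>0$
define
\begin{equation*}
P=AX\,\delta X+K'Y\,\delta Y,\qquad Q=X\,\delta Y-\beta Y\,\delta X .
\end{equation*}
Since $R=AX^2+\beta K'Y^2$ never vanishes, these are periodic
coordinates, and
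\begin{align*}
R\,\delta X&=XP-K'YQ,\qquad R\,\delta Y=\beta YP+AXQ,\\
RZ\,\delta Z&=-(X^2+\beta Y^2)P+(K'-A)XYQ .
\end{align*}
Differentiation with the help of Eq.~(\ref{top}) gives
\begin{align*}
\dot P={}&-\Gamma_1YZ\,\delta X+\Gamma_2XY\,\delta Z,\\
\dot Q={}&(K-\beta K')YZ\,\delta Y+(\beta A-A-\alpha)XZ\,\delta X\\
&-[(A-\alpha)X^2+\beta(K-\alpha)Y^2]\,\delta Z,
\end{align*}
where $\Gamma_1=(A+\alpha)K'-AK$ and
$\Gamma_2=A(K-K')+\alpha(K'-A)$. Thus $\dot P=M_{11}P+M_{12}Q$ and
$\dot Q=M_{21}P+M_{22}Q$, with
\begin{align}
ZRM_{12}={}&Y^2[\Gamma_1K'Z^2+\Gamma_2(K'-A)X^2],\label{M12}\\
ZRM_{21}={}&Z^2[\beta(K-\beta K')Y^2+(\beta A-A-\alpha)X^2]\nonumber\\
+(X^2&+\beta Y^2)[(A-\alpha)X^2+\beta(K-\alpha)Y^2].\label{M21}
\end{align}
Each diagonal element is $XY$ times a function of $X^2$, $Y^2$ and
$Z$. It is therefore odd in time about a zero of $X$ and averages to
zero.

Suppose that $M_{12}$ and $M_{21}$ are positive except at isolated
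times. The quadrant $P,Q>0$ is then invariant and the monodromy matrix
has positive entries, so it has an eigenvector in that quadrant with
an eigenvalue $\mu>0$. Along this solution
\begin{equation*}
\frac{d}{dt}\ln PQ\ge M_{11}+M_{22}+2\sqrt{M_{12}M_{21}},
\end{equation*}
and integration over a period yields
\begin{equation}
\ln\mu\ge\oint\sqrt{M_{12}M_{21}}\,dt>0. \label{cone}
\end{equation}
For the chain choose $\beta=1$. Then $\Gamma_1=\lambda(K'-A)$ and
$\Gamma_2=\lambda K'$, and Eqs.~(\ref{M12}) and (\ref{M21}) reduce to
\begin{align*}
ZRM_{12}&=\lambda K'(K'-A)\,Y^2(1-Y^2),\\
ZRM_{21}&=(\Lambda-\lambda)(1-Z^2)+2\lambda Y^2Z^2 .
\end{align*}
Both have the required sign because $K'\ge B>A$. Inserting
$R\le\Lambda$, $1-Y^2\ge Z_+^2$ and $1-Z^2\ge X^2$ in
Eq.~(\ref{cone}), and using
\begin{equation*}
\oint\frac{|XY|}{Z}\,dt=\frac{4\ln(Z_+/Z_-)}{K-A},
\end{equation*}
we obtain Eq.~(\ref{gain}). This proves (I).

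For $\rm C(2)CuCl_4$ the choice $\lambda=\Lambda/2$ gives $\nu>0.98$
along the entire branch. At $S_y=0.06$, the largest amplitude inferred
in Ref.~\cite{SES99}, a modulation grows by at least 17\% per cycle.
The corresponding rate, about $2\times10^8\,{\rm s}^{-1}$, is twenty
times the measured $1/T_2$. On a ring of 250 spins, the size used
there to test for instability, (I) covers every amplitude from
$S_y=0.0092$ to the end of the branch at $S_y=0.155$. The band is also
nearly sharp where it can be compared with envelope theory. At small
amplitude the AFMR is lowered by
$\Delta\omega=\omega_0\Lambda(K+A)/4AK$, and the usual band edge
$\omega_k-\omega_0=2\Delta\omega$ lies at
$\lambda=\Lambda(K+A)/(K-A)=1.05\,\Lambda$.

The same cone shows that the sample shape cannot restore stability. In
an ellipsoid with a principal axis along $y$ the demagnetizing field
of the uniform mode contributes an amount $D\ge0$ to $K$. Consider a
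spin wave that travels within the layers, with a wavelength short
compared to the sample and long compared to the lattice constant. Its
net moment is along $y$, normal to its wavevector, so it has no
demagnetizing field. It obeys the above equations with
$K'=K-D+\alpha$, where $\alpha$ is now its intralayer exchange field.
Assume $K>2A$ and $D<K/2$. Both hold for every such shape of
$\rm C(2)CuCl_4$, whose magnetization \cite{SS05} limits $D$ to about
450~Oe.

If $D>0$, the degeneracy condition $\Gamma_1=0$ has a root
$0<\alpha<A$, at which $A<K/2<K'<K$ and hence $\Gamma_2>0$. With
$\beta=K/K'$ the first line of Eq.~(\ref{M21}) vanishes and the second
is positive. If $D=0$, take $\beta=1$ and $0<\alpha<\Lambda$. Then
$\Gamma_1,\Gamma_2>0$ and $ZRM_{21}=(\Lambda-\alpha)(1-Z^2)$. In both
cases Eq.~(\ref{cone}) applies at every amplitude. For $D>0$ this
extends Suhl's instability of degenerate spin waves \cite{Suh57} to
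the whole AFMR branch.

We turn to the localized modes of the infinite chain. By an ILSM we
mean a solution with least period $2\pi/\omega$, $\omega<\omega_0$,
whose deviation from the N\'eel state decays exponentially in $|n|$,
uniformly in time. Because $H$ is even in $\phi$ and even in $Y$, it
is consistent to set $\tau=\omega t$ and
\begin{equation}
\phi_n=\sum_{m\ \rm odd}a_{nm}\cos m\tau,\quad
Y_n=-\sum_{m\ \rm odd}b_{nm}\sin m\tau, \label{loop}
\end{equation}
with $m>0$. For $z_n=(\phi_n,Y_n)$ the equations of motion read
$Lz+{\cal N}(z)=0$. The linear part acts on the $m$th harmonic as
\begin{equation*}
L_m=\begin{pmatrix}\hat A&-m\omega\\-m\omega&\hat B\end{pmatrix},
\end{equation*}
with determinant
$(\omega_+^2-m^2\omega^2)(\omega_-^2-m^2\omega^2)$. The remainder
${\cal N}$ couples nearest neighbors and is analytic and of third
order near $z=0$.

Call $\omega$ nonresonant if no odd multiple of it is a spin wave
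frequency. The matrices $L_m^{-1}(k)$ are then analytic and bounded,
uniformly in $m$, in some strip $|{\rm Im}\,k|\le\kappa_0$. Every
bounded solution therefore satisfies
\begin{equation}
\|z_n\|\le C\sum_{n'}e^{-\kappa_0|n-n'|}\,\|{\cal N}_{n'}(z)\|,
\label{green}
\end{equation}
where the norm is the root mean square over $\tau$. Two standard
consequences \cite{MA94,FG08} will be needed.

(a) There is an $\eta>0$ such that a solution with
$\sup_{n,\tau}|z_n|<\eta$ vanishes, since Eq.~(\ref{green}) then gives
$\sup\|z_n\|\le\frac12\sup\|z_n\|$. The same $\eta$ serves on even
rings and when the harmonics are truncated.

(b) A solution with $\sup_\tau|z_n|\to0$ as $|n|\to\infty$ decays
exponentially at every rate $\kappa<\kappa_0$. To see this, multiply
Eq.~(\ref{green}) by $\exp[\kappa\min(|n|,n_0)]$ and take the supremum
over $n$. Distant sites contribute at most half of the left side, and
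the finitely many others contribute an amount independent of $n_0$.
Now let $n_0\to\infty$. The equations of motion transfer the bound to
$\partial_\tau z_n$ and so make it uniform in time.

(II) \emph{Let $h=0$ and}
\begin{equation}
\omega_*=\max\Big\{E+\tfrac12A,\ \tfrac13\sqrt{(A+2E)(B+3E)}\Big\}.
\label{window}
\end{equation}
\emph{The infinite chain has an ILSM at almost every frequency in the
interval $\omega_*<\omega<\omega_0$.}

The proof combines Rabinowitz's linking theorem \cite{Rab86} with
Struwe's monotonicity argument \cite{Str90,Jea99}. Variational methods
have been used before for oscillator lattices \cite{AKK01} and for
discrete Schr\"odinger equations \cite{Pan06}. The additional
difficulty for spins is that the coordinates $(\phi,Y)$ fail at the
hard axis, and the first entry in Eq.~(\ref{window}) will keep the
motion away from it.

Put $A_2=A+2E$, $B_3=B+3E$ and $\bar\omega=\sqrt{A_2B_3}$. All spin
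wave frequencies lie between $\omega_0$ and $\bar\omega$, so the
interval is nonresonant. Let $s=1/\omega$ range over a compact
interval $[s_1,s_2]$ inside $(1/\omega_0,1/\omega_*)$, and fix
$\theta_0$ with $\frac\pi2s_2(E+A/2)<\theta_0<\frac\pi2$. Choose a
smooth odd function $f$ with $f(Y)=Y$ for $|Y|\le\sin\theta_0$,
$0\le f'\le1$ and $\sup|f|<1$. Let $\tilde H$ be $H$ with each $Y_n$
replaced by $f(Y_n)$. It is smooth and nonnegative for all real
$(\phi,Y)$, and its first derivatives are bounded.

In Eq.~(\ref{bond}) we have $(r_n-r_{n+1})^2\le Y_n^2+Y_{n+1}^2$ and
$2(1-\cos d_n)\le2\phi_n^2+2\phi_{n+1}^2$. With
$w_n=\frac12(A_2\phi_n^2+B_3Y_n^2)$ it follows that
\begin{equation}
\tilde H\le\sum_nw_n,\qquad \tilde H\le C_0+\sum_{n\ne0}w_n ,
\label{upper}
\end{equation}
where $C_0=2E+B/2$ bounds the anisotropy energy of spin $0$ together
with its two bonds.

Take a ring with an even number $N\ge4$ of spins and keep the
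harmonics $m\le N$ in Eq.~(\ref{loop}). On this finite dimensional
space the truncated equations of motion for $\tilde H$ are those for
critical points of
\begin{equation*}
F_s=s\langle\tilde H\rangle-\tfrac12\sum_{n,m}m\,a_{nm}b_{nm},
\end{equation*}
where the brackets denote the time average. The second term is a
nondegenerate quadratic form and the first has a bounded gradient.
Hence every sequence along which $\nabla F_s\to0$ is bounded, which
gives the Palais--Smale condition.

Split the space as $V^+\oplus V^-$. The subspace $V^+$ is defined by
$b_{nm}=0$ for $m\ge3$. The subspace $V^-$ has no first harmonic and
has $b_{nm}=\xi a_{nm}$, with $\xi=\sqrt{A_2/B_3}$. Since
$\omega<\omega_0$ and $\hat A>0$, the quadratic part of $F_s$ is
positive definite on $V^+$, so $F_s$ has a positive minimum on every
sufficiently small sphere in $V^+$. On $V^-$ we have
$\langle w_n\rangle=\frac12\bar\omega\sum_ma_{nm}b_{nm}$. Because
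$s\bar\omega<3$, the first inequality in Eq.~(\ref{upper}) gives
$F_s\le0$ there. Let ${\bf e}\in V^+$ have $a_{01}=b_{01}=1$ and all
other entries zero. On $V^-\oplus\mathbb R{\bf e}$ the second
inequality shows that $F_s$ is at most $s_2C_0$ minus a positive
definite quadratic form that can be chosen independently of $s$.

Consequently there is a large cylinder
\begin{equation*}
{\cal C}=\{v+\zeta{\bf e}:\ v\in V^-,\ |v|\le\rho,\ 0\le\zeta\le\rho\}
\end{equation*}
with $F_s\le0$ on its boundary for all $s\in[s_1,s_2]$. Define
\begin{equation*}
\ell_N(s)=\inf_G\ \max_{\cal C}F_s\circ G,
\end{equation*}
where $G$ runs over the continuous maps of ${\cal C}$ into the space
that equal the identity on $\partial{\cal C}$. By the linking theorem
(Ref.~\cite{Rab86}, Theorem~5.3) every $G({\cal C})$ meets the small
sphere in $V^+$, and $\ell_N(s)$ is a positive critical value. Taking
$G$ to be the identity gives
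\begin{equation}
0<\ell_N(s)\le s_2C_0 , \label{level}
\end{equation}
independently of $N$. Also $\ell_N$ is nondecreasing because
$\tilde H\ge0$.

At an interior point where $\ell_N$ is differentiable, some critical
point at the level $\ell=\ell_N(s)$ has
$\langle\tilde H\rangle\le\ell_N'(s)$. Suppose not. The critical
points at this level form a compact set, so
$\langle\tilde H\rangle>\ell_N'(s)+\delta$ on a neighborhood ${\cal O}$
of that set, for some $\delta>0$. The deformation lemma
(Ref.~\cite{Rab86}, Theorem~A.4) provides an $\epsilon>0$ and a
continuous map that does not increase $F_s$, fixes $\{F_s\le0\}$, and
sends $\{F_s\le\ell+\epsilon\}\setminus{\cal O}$ into
$\{F_s\le\ell-\epsilon\}$. For small $\sigma>0$ choose $G$ with
$\max F_{s+\sigma}\circ G\le\ell_N(s+\sigma)+\sigma^2$. On all of
$G({\cal C})$ we then have $F_s\le\ell+\epsilon$, while on its part in
${\cal O}$
\begin{equation*}
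F_s=F_{s+\sigma}-\sigma\langle\tilde H\rangle\le\ell-\sigma\delta/2 .
\end{equation*}
After the deformation the maximum lies below $\ell$, contrary to the
definition of $\ell$.

Equation (\ref{level}) gives $\int\ell_N'\,ds\le s_2C_0$. By Fatou's
lemma $\liminf_N\ell_N'(s)$ is finite for almost every $s$. For such
an $s$ there are nonzero truncated solutions on arbitrarily large
rings with bounded mean energy. By (a), with $\eta$ taken below
$\sin\theta_0$, each reaches the amplitude $\eta$ at some site, which
we move to the origin. The bounded gradient of $\tilde H$ bounds
$\|\partial_\tau z_n\|$ uniformly in $n$ and $N$, and $z_n$ has zero
mean. A subsequence therefore converges uniformly in $\tau$ at each
site. The limit is a nonzero solution for $\tilde H$ on the infinite
chain, it has the form (\ref{loop}), and by Fatou's lemma its mean
energy is finite.

This solution does not feel the cutoff. As long as
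$|Y_n|\le\sin\theta_0$, Eqs.~(\ref{H}) and (\ref{bond}) give
$|\dot Y_n|\le r_n(E+A/2)$, whatever the neighboring spins do. Every
instant is within a quarter period of a zero of $Y_n$, so
\begin{equation*}
|\arcsin Y_n|\le\frac{\pi}{2\omega}\Big(E+\frac A2\Big)<\theta_0 .
\end{equation*}
The solution thus obeys the original equations of motion.

Finite energy and bounded time derivatives imply $X_n,Y_n\to0$
uniformly in time as $|n|\to\infty$. Since $\phi_n$ is continuous and
vanishes at $\tau=\pi/2$, it also tends to zero, and (b) gives
exponential decay. Finally, with norms taken over all sites and one
period, the torque equation gives $\|\dot X\|\le K\|Y\|$ and
$\|\dot Y\|\le A_2\|X\|$. If the least period were shorter than
$2\pi/\omega$, then $X$ and $Y$ would contain only harmonics $m\ge3$.
This would force $9\omega^2\le A_2K<\bar\omega^2$, which is excluded.
Exhausting the interval by compact subintervals completes the proof of
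(II).

For CrSBr the two entries in Eq.~(\ref{window}) are 0.587~T and
0.569~T, while $\omega_0=0.895$~T. Exact ILSMs therefore exist at
almost every frequency between $0.66\,\omega_0$ and $\omega_0$, or
from about 16.5 to 25~GHz. Their tails vary on the scale of the
lattice. At $\omega=0.7\,\omega_0$ the roots of
$\omega_k^2=m^2\omega^2$ have $|\cos k|>1.53$ for all odd $m$, so (b)
allows $\kappa=0.98$ per layer.

The interval in (II) is empty for $\rm C(2)CuCl_4$, and there is a
physical obstruction. At $h=0$ its spin wave band extends from 490 to
1619~Oe, so every frequency in the gap has an odd harmonic in the
band. However, $3\omega_0=1471$~Oe lies close to the zone boundary
frequency $\sqrt{A_1B_1}=1453$~Oe. An easy axis field splits this
frequency into
\begin{equation*}
\Omega_\pm=\sqrt{(A_1\pm h)(B_1\pm h)}
\end{equation*}
and creates no even harmonics in Eq.~(\ref{loop}). The third harmonic
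can therefore be placed in the new gap.

(III) \emph{Let $h\le2A$, $2h\le B-A$ and $h^2<A(A+2E)$. Suppose that
none of $3\omega_0,5\omega_0,\dots$ is a spin wave frequency and that}
\begin{equation}
3(E+h)\,\omega_0^4<2A(B-h)^4. \label{soft}
\end{equation}
\emph{Then there is an ILSM at $\omega=\omega_0-\varepsilon^2$ for
every sufficiently small $\varepsilon>0$. Up to an error
$o(\varepsilon)$, uniform in $n$ and $t$, it is the linear AFMR
pattern multiplied by $\varepsilon U(\varepsilon n)$, where $U$ is a
hyperbolic secant.}

We rescale and perturb the envelope soliton, following the method of
Refs.~\cite{FP99,IW10}. Small gap modes of diatomic oscillator chains
were constructed by another route in Ref.~\cite{JN04}.

The conditions on $h$ make $\hat A$ and $\hat B$ positive. By
Eq.~(\ref{disp}) they also give $\partial\omega_-^2/\partial u\le-1$,
so that $\omega_-(k)$ has a unique, nondegenerate minimum at $k=0$. At
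$\varepsilon=0$ the matrix $L_1(k)$ is therefore positive definite
except at $k=0$, where it has a single unit null vector ${\bf v}$, the
AFMR pattern. From the determinant, its lowest eigenvalue near this
point is $c_1\varepsilon^2+c_2k^2+O(\varepsilon^4+k^4)$ with
$c_1,c_2>0$. For $m\ge3$ the inverses $L_m^{-1}$ are uniformly
bounded.

Next we show that the nonlinearity is soft. The quartic part of $e_n$
is
\begin{align*}
&-\Big[\frac A6+\frac{(-1)^nh}{24}\Big]\phi_n^4
-\Big[\frac A2+\frac{(-1)^nh}{4}\Big]Y_n^2\phi_n^2\\
&+\frac{(-1)^nh}{8}Y_n^4+\frac E{16}(Y_n^2-Y_{n+1}^2)^2\\
&-\frac E{48}d_n^4-\frac E8(Y_n^2+Y_{n+1}^2)d_n^2 .
\end{align*}
For $h\le2A$ the quartic energy $H_4$ of a two-site cell is thus at
most $\sum[(E+h)Y_n^4/8-A\phi_n^4/12]$. The components of
${\bf v}=(a,b)$ satisfy $\hat Bb=\omega_0a$, and the triangle
inequality gives $(B-h)\|b\|_4\le\omega_0\|a\|_4$. Equation
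(\ref{soft}) then shows that $g=-8\langle H_4\rangle$, evaluated on
${\bf v}$, is positive.

Write the harmonics on each sublattice as
\begin{equation*}
(a_{nm},b_{nm})=\varepsilon\int\psi_m(q)\,e^{i\varepsilon qn}\,dq ,
\end{equation*}
with $\psi$ real and even in $q$. Use the norms
$\|\psi\|_j=\sum_m\int(1+|q|)^j|\psi_m|\,dq$ for $j=0,1$, both of
which are submultiplicative under the convolutions that represent
products. The equations of motion become
\begin{equation}
\psi=-{\cal R}_\varepsilon\,{\cal N}_\varepsilon(\psi). \label{fixed}
\end{equation}
Here ${\cal N}_\varepsilon$ is the transform of
$\varepsilon^{-3}{\cal N}$, folded into the zone
$|q|\le\pi/2\varepsilon$. The multiplier ${\cal R}_\varepsilon$ equals
$\varepsilon^2L_m^{-1}(\varepsilon q)$ in this zone and zero outside.

A shift by one site and the folding each change a function by
$O(\varepsilon)\|\cdot\|_1$ in the norm $\|\cdot\|_0$, and the terms
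beyond third order are $O(\varepsilon^2)$. As a map from
$\|\cdot\|_1$ to $\|\cdot\|_0$, ${\cal N}_\varepsilon$ therefore
converges together with its derivative, uniformly on bounded sets. Its
limit ${\cal N}_0$ is the cubic convolution with the $k=0$
coefficients. For $m\ge3$ we have
$(1+|q|)\|{\cal R}_\varepsilon\|=O(\varepsilon)$. For $m=1$ the
multiplier is bounded by $C/(1+q^2)$ and converges locally uniformly
to
\begin{equation*}
{\cal R}_0=\frac{{\bf v}{\bf v}^T}{c_1+c_2q^2}.
\end{equation*}
Hence ${\cal R}_\varepsilon\to{\cal R}_0$ in operator norm from
$\|\cdot\|_0$ to $\|\cdot\|_1$. The right side of Eq.~(\ref{fixed})
thus converges in the $C^1$ sense on bounded sets of $\|\cdot\|_1$.

In the limit $\psi$ is ${\bf v}$ times the Fourier transform of a
scalar envelope $U(x)$, and Eq.~(\ref{fixed}) becomes
\begin{equation*}
-c_2U''+c_1U=gU^3,
\end{equation*}
with the solution
$U=\sqrt{2c_1/g}\,{\rm sech}(x\sqrt{c_1/c_2})$. The linearization of
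the limiting equation is the identity minus a compact operator,
because convolution with a fixed integrable function is compact from
$\|\cdot\|_1$ to $\|\cdot\|_0$ and only $m=1,3$ contribute. A null
vector would give an even, decaying solution of
$-c_2W''+c_1W=3gU^2W$. The decaying solutions are the multiples of
$U'$, which is odd, so the linearization is invertible. The
contraction mapping principle now gives a solution of
Eq.~(\ref{fixed}) for every small $\varepsilon$, converging to the
soliton as $\varepsilon\to0$. Its first harmonic is nonzero. It tends
to zero at large $|n|$ by the Riemann--Lebesgue lemma, and hence
exponentially by (b). This proves (III).

For $\rm C(2)CuCl_4$ the hypotheses hold throughout
$20\le h\le150$~Oe. Equation (\ref{disp}) gives, in Oe,
\begin{equation*}
\begin{array}{c|ccc}
h&\Omega_-&3\omega_0&\Omega_+\\ \hline
20&1431&1468&1475\\
120&1318&1370&1586\\
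150&1284&1313&1619
\end{array}
\end{equation*}
On this range $\omega_0$ decreases, $\Omega_+$ increases and
$9\omega_0^2-\Omega_-^2$ is concave in $h$. The first and last rows
therefore imply $\Omega_-<3\omega_0<\Omega_+$ at all intermediate
fields. The lower branch ends at $\Omega_-$. Since $\omega_+^2$ is
concave in $u$, the upper branch lies above the smaller of $\Omega_+$
and $\omega_+(0)>1614$~Oe. It lies below
$\sqrt{2(A_1B_1+h^2)}<2070$~Oe, whereas $5\omega_0>2180$~Oe. The left
side of Eq.~(\ref{soft}) is less than half the right side, and the
remaining conditions on $h$ are immediate. The static field of 12~mT
quoted in Ref.~\cite{SES99} falls inside this range of 2 to 15~mT,
although its direction is not specified there.

In this study the instability of the lowest AFMR, sampled in
Ref.~\cite{SES99} by simulation, has been established in zero field
for the whole branch, and it persists when the sample shape is
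included. The return of a sharp line at high power is therefore not a
property of the coherent uniform mode of this model, and no
renormalization of the constants that keeps $0<A<B$ and $E>0$ can
produce it on the long chain. This agrees with the view taken there
that a further ingredient, such as a population of other spin waves,
is needed. The localized modes have been shown to be exact,
nonradiating solutions of the lattice equations, over a third of the
gap for CrSBr and next to the AFMR for $\rm C(2)CuCl_4$ in a field.

Several questions remain. The exceptional set in (II) has measure zero
but is not shown to be empty, and the width of the frequency interval
in (III) has not been estimated. Both results concern the undamped
layer chain. They do not establish that the modes are stable, or that
the instability feeds these particular solutions, and they do not
exclude long lived modes at resonant frequencies. Because its window
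is wide and requires no static field, CrSBr appears to be a natural
crystal in which to repeat the microwave experiment with modes that
decay over a single layer.

\end{document}
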